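\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the Removal Lemma for Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kr\'al', Serra and Vena [J. Combin. Theory Ser. A 116 (2009), 971--978]
extended Green's Removal Lemma to all finite groups by reducing it to the
Removal Lemma for directed graphs. We give a short self-contained proof of
their theorem that uses only the union bound and averaging. The idea is to add
elements to the sets before removing any. The same argument applies to systems
of equations represented by graphs.
\end{abstract}

\section{Introduction}

The Triangle Removal Lemma, which goes back to Ruzsa and
Szemer\'edi~\cite{rs}, says that if a graph has few triangles, then few edges
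suffice to meet them all. Green~\cite{green} proved an analogue for equations
in abelian groups by Fourier analysis. Kr\'al', Serra and Vena~\cite{ksv}
showed that commutativity is not needed:

\begin{theorem}[Kr\'al', Serra and Vena~\cite{ksv}, Theorem 2]\label{thm-main}
For every $m\ge2$ and $\eps>0$ there is $\delta>0$ with the following property.
Let $G$ be a group of order $N$, let $g\in G$ and let
$A_1,\ldots,A_m\subseteq G$. If the equation $x_1\cdots x_m=g$ has fewer than
$\delta N^{m-1}$ solutions with $x_i\in A_i$, then one can delete at most
$\eps N$ elements from each $A_i$ so that no such solution remains.
\end{theorem}

The proof in~\cite{ksv} is a short reduction to the Removal Lemma for directed
graphs of Alon and Shapira~\cite{as}, and the difficulty lies in that lemma. It
is usually proved by constructing a Szemer\'edi regular partition, discarding
the irregular and the sparse pairs, and applying a counting lemma. A quick proof
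of the Regularity Lemma, such as Schrijver's~\cite{schrijver}, shortens the
first of these steps. Fox's proof of graph removal~\cite{fox}, in the simplified
form of Conlon and Fox~\cite{cf}, uses instead an iterated weak regularity
lemma, its counting lemma and an entropy inequality. There are also infinitary
proofs, such as Tao's~\cite{tao}.

In this paper we prove Theorem~\ref{thm-main} from scratch, with no notion of
regularity and no energy or entropy. We enlarge the sets for as long as this
creates few solutions. When we have to stop, almost every element outside $A_i$
is excluded because it would complete many solutions. Membership in $A_i$ can
then be tested against a random sample of bounded size. The sample divides $G$
into classes between which the relation $a^{-1}b\in A_i$ is typically almost
complete or almost empty, so the union bound does the work of a counting lemma.

Several ingredients have been used before. The substitution
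$x_i=y_i^{-1}y_{i+1}$ and the use of the $N$ translates of a solution come
from~\cite{ksv}. Classifying vertices by their neighbors in a random sample is
a familiar device, see~\cite{ggr,ishigami,tao}. The closest work we know
concerns maximal $K_r$-free graphs. Oberkampf and Schacht~\cite{os} used such a
sample to show that these graphs are blow-ups of bounded graphs if their minimum
degree is large. Liu, Shangguan, Skokan and Xu~\cite{lssx} reached the same
conclusion whenever the common neighborhood of every non-adjacent pair contains
a positive density of copies of $K_{r-2}$. Our observation, which we have not
found in the literature, is that an approximate form of this last hypothesis
can always be arranged by enlarging the sets, and that this suffices for
removal. The gain is in simplicity and not in the bound: our $1/\delta$ is a
tower of twos of height $O(m^2/\eps)$, whereas Fox~\cite{fox} obtains height
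$O_m(\log(1/\eps))$.

The proof also covers the systems of equations treated in~\cite{ksv}. Let $H$
be a directed graph with vertices $1,\ldots,h$ and arcs
$(u_1,v_1),\ldots,(u_m,v_m)$, where loops and parallel arcs are allowed. A
vector $x\in G^m$ is a \emph{tension} of $H$ if there is $y\in G^h$ such that
$x_i=y_{u_i}^{-1}y_{v_i}$ for all $i$.

\begin{theorem}\label{thm-sys}
For every connected directed graph $H$ as above and every $\eps>0$ there is
$\delta>0$ with the following property. Let $G$ be a group of order $N$ and let
$A_1,\ldots,A_m\subseteq G$. If fewer than $\delta N^{h-1}$ tensions of $H$ lie
in $A_1\times\cdots\times A_m$, then one can delete at most $\eps N$ elements
from each $A_i$ so that no such tension remains.
\end{theorem}

We explain in Section~\ref{sec-sys} why this statement contains Theorems 3
and~4 of~\cite{ksv}.

\section{The Removal Lemma for groups}\label{sec-main}

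Replacing $A_m$ by $A_mg^{-1}$, we may assume that $g=1$. For $m=2$, take
$\delta=\eps$ and delete from $A_1$ the first coordinates of all solutions. So
let $m\ge3$, and read indices modulo $m$.

We say that $y\in G^m$ satisfies \emph{condition $i$} if
$y_i^{-1}y_{i+1}\in A_i$. Let $\Lambda$ be the proportion of tuples in $G^m$
that satisfy all $m$ conditions. Each solution arises as
$x_i=y_i^{-1}y_{i+1}$ from exactly $N$ tuples $y$, so the number of solutions
with $x_i\in A_i$ is $\Lambda N^{m-1}$.

Call $z\in G^m$ an \emph{$i$-witness} for a pair $(a,b)\in G^2$ if, after
replacing $z_i$ by $a$ and $z_{i+1}$ by $b$, all conditions except possibly
condition $i$ hold. The conditions are preserved when all coordinates are
multiplied on the left by the same element. Hence the proportion of tuples $z$
that are $i$-witnesses for $(a,b)$ depends only on $a^{-1}b$, and we denote it
by $p_i(a^{-1}b)$. The function $p_i$ does not depend on $A_i$, and
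\begin{equation}\label{eq-count}
\Lambda=\frac1N\sum_{x\in A_i}p_i(x).
\end{equation}

The following lemma says that we can either add many elements or finish by
deleting few.

\begin{lemma}\label{lm-main}
For all $m\ge3$ and $\gamma,\eta\in(0,1)$ there is
$\theta=\theta(m,\gamma,\eta)>0$ such that, whenever $\Lambda<\theta$, at least
one of the following is possible:
\begin{enumerate}
\item[(a)] to add at least $\gamma N$ new elements to one of the sets $A_i$
while increasing $\Lambda$ by at most $\eta$;
\item[(b)] to delete at most $12m\gamma N$ elements from each $A_i$ so that no
solution remains.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $k$ with $(1-\eta)^k\le\gamma$, and set
\[
M=4^{mk},\qquad \theta=\min\bigl\{\gamma/k,\ \tfrac12(2M^m)^{-m}\bigr\}.
\]
Suppose that (a) is impossible. By (\ref{eq-count}), for each $i$ fewer than
$\gamma N$ elements $x\notin A_i$ have $p_i(x)\le\eta$, since otherwise we
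could add them all.

\medskip\noindent\emph{Sampling.}
For each $i$, let $Z_i$ be a list of $k$ independent uniformly random elements
of $G^m$. Given a pair $(a,b)$, we guess that $a^{-1}b\notin A_i$ if $Z_i$
contains an $i$-witness for $(a,b)$, and that $a^{-1}b\in A_i$ otherwise. The
expected proportion of pairs for which the guess is wrong is at most
\[
\frac1N\sum_{x\in A_i}k\,p_i(x)+\frac1N\sum_{x\notin A_i}\bigl(1-p_i(x)\bigr)^k
\le k\Lambda+\gamma+(1-\eta)^k\le3\gamma .
\]
Fix each $Z_i$ so that its guess is wrong for at most $3\gamma N^2$ pairs.

\medskip\noindent\emph{Coloring.}
Color every $c\in G$ by recording, for each $i$ and each $z\in Z_i$, whether
$z_{i-1}^{-1}c\in A_{i-1}$ and whether $c^{-1}z_{i+2}\in A_{i+1}$. This uses at
most $M$ colors. Since $m\ge3$, the only conditions on an $i$-witness $z$ that
involve $a$ or $b$ are $z_{i-1}^{-1}a\in A_{i-1}$ and
$b^{-1}z_{i+2}\in A_{i+1}$. Thus each guess depends only on the colors of $a$
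and $b$.

\medskip\noindent\emph{Deleting.}
A \emph{block} is a product of two color classes. Let $d_i(a,b)$ be the
proportion of pairs $(a',b')$ in the block containing $(a,b)$ for which
$(a')^{-1}b'\notin A_i$. Consider a block $B$ on which $d_i$ has the value $d$.
The guess is constant on $B$, so it is wrong for $d|B|$ or for $(1-d)|B|$ of
its pairs. Both numbers are at least $d(1-d)|B|$, which is the sum of
$d_i(a,b)$ over the pairs in $B$ with $a^{-1}b\in A_i$. Summing over all blocks
gives
\[
\sum_{x\in A_i}\sum_{a\in G}d_i(a,ax)\le3\gamma N^2 .
\]
Let $A_i'$ consist of those $x\in A_i$ for which the inner sum is at most
$N/(4m)$. Then $|A_i\setminus A_i'|\le12m\gamma N$.

\medskip\noindent\emph{Counting.}
Suppose that $x_1\cdots x_m=1$ with $x_i\in A_i'$ for all $i$. For $a\in G$, put
\[
y(a)=(a,\ ax_1,\ ax_1x_2,\ \ldots,\ ax_1\cdots x_{m-1}).
\]
For every $i$, the map $a\mapsto y_i(a)$ is a bijection of $G$, and
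$y_{i+1}(a)=y_i(a)x_i$. By the choice of the sets $A_i'$, the quantity
\[
D(a)=\sum_{i=1}^m d_i\bigl(y_i(a),y_{i+1}(a)\bigr)
\]
has average at most $1/4$, so $D(a)\le1/2$ for at least $N/2$ elements $a$. For
at least $N/(2M^m)$ of these, $y(a)$ lies in one and the same product
$C_1\times\cdots\times C_m$ of color classes. In particular,
$|C_i|\ge N/(2M^m)$ for every $i$. The proportion of tuples in this product
that violate condition $i$ is the value of $d_i$ on $C_i\times C_{i+1}$, and
these $m$ values sum to at most $1/2$. So at least half of the tuples in the
product satisfy all the conditions, and
$\Lambda\ge\frac12(2M^m)^{-m}\ge\theta$. This contradiction proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $\eps<1$. Put $\gamma=\eps/(12m)$ and define
\[
\delta_0=1,\qquad
\delta_{j+1}=\min\bigl\{\delta_j/2,\ \theta(m,\gamma,\delta_j/2)\bigr\}.
\]
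Let $\delta=\delta_J$, where $J=\lfloor m/\gamma\rfloor+1$. If
$\Lambda<\delta_{j+1}$ and (b) is impossible, then Lemma~\ref{lm-main} with
$\eta=\delta_j/2$ lets us add at least $\gamma N$ elements to one of the sets
and still have $\Lambda<\delta_j$. We start with $\Lambda<\delta_J$ and repeat
this step. It cannot be performed $J$ times, because the total size of the sets
is at most $mN<J\gamma N$. Hence we arrive at supersets of $A_1,\ldots,A_m$
whose solutions can all be destroyed by deleting at most $\eps N$ elements from
each. Deleting the same elements from the original sets proves the theorem.
\end{proof}

Taking $k=\lceil1/(\gamma\eta)\rceil$ in Lemma~\ref{lm-main}, each of the $J$
steps costs one exponential. This gives the bound stated in the introduction.

\section{Extension to systems of equations}\label{sec-sys}

Let $T$ be a spanning tree of a connected directed graph $H$. A vector $x$ is a
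tension if and only if its product around each of the $m-h+1$ fundamental
cycles of $T$ equals $1$, where an arc traversed backwards contributes
$x_i^{-1}$. Indeed, for a tension these products telescope. Conversely, we can
define $y$ along $T$, and the equations then give $x_i=y_{u_i}^{-1}y_{v_i}$ on
the remaining arcs.

The systems of this form are those called \emph{strongly graph representable}
in~\cite{ksv}. Over an abelian group, a system is called \emph{graph
representable} there if its coefficient vectors form a basis of the lattice of
integer vectors in the cycle space of some $H$. Gluing the components of $H$ at
a vertex, we may take $H$ connected. The fundamental cycles form another basis
of the same lattice, so the solutions are again exactly the tensions. In both
cases the number of equations is $r=m-h+1$, and $N^{m-r}=N^{h-1}$. Thus
Theorem~\ref{thm-sys} contains Theorems 3 and~4 of~\cite{ksv}.

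\begin{proof}[Proof of Theorem~\ref{thm-sys}]
A loop $i$ forces $x_i=1$, so either there is no tension to destroy or the loop
can be dropped. Two arcs with the same ends carry the same value once they point
the same way, which we arrange by reversing one and inverting its set if
necessary. We replace them by one arc with the intersection of their sets; a
deletion from the intersection can be made in either original set. If no arc is
left, then $h=1$ and $\delta=1$ works. So we may assume that $m\ge1$, that $H$
has no loops, and that no two arcs have the same ends.

For $y\in G^h$, let condition $i$ be $y_{u_i}^{-1}y_{v_i}\in A_i$. Define
$\Lambda$, $i$-witnesses and $p_i$ as in Section~\ref{sec-main}, with $G^h$ in
place of $G^m$ and positions $u_i,v_i$ in place of $i,i+1$. Since $H$ is
connected, every tension arises from exactly $N$ tuples $y$. So
$\Lambda N^{h-1}$ tensions lie in $A_1\times\cdots\times A_m$, and
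(\ref{eq-count}) still holds. We check Lemma~\ref{lm-main} for tensions, with
$\theta=\min\{\gamma/k,\frac12(2M^h)^{-h}\}$. The sampling and deleting steps
need no change.

To color $c\in G$, record two bits for each $i$ and each $z\in Z_i$. The first
tells whether, with $z_{u_i}$ replaced by $c$, the conditions of all arcs not
incident with $v_i$ hold. The second tells whether, with $z_{v_i}$ replaced by
$c$, the conditions of all arcs not incident with $u_i$ hold. Every arc other
than the $i$-th avoids $u_i$ or $v_i$. Hence $z$ is an $i$-witness for $(a,b)$
exactly when the first bit of $a$ and the second bit of $b$ are both true, and
the guesses again depend only on the colors.

In the counting step, let a surviving tension arise from $w\in G^h$, and put
$y(a)=(aw_1,\ldots,aw_h)$ and $D(a)=\sum_i d_i(aw_{u_i},aw_{v_i})$. As before,
$D$ has average at most $1/4$. There are at most $M^h$ products of $h$ color
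classes, so we obtain $\Lambda\ge\frac12(2M^h)^{-h}$, a contradiction. The
iteration in the proof of Theorem~\ref{thm-main} now applies unchanged.
\end{proof}

We close by noting that the argument also proves the graph removal lemma in its
partite form. Let $H$ be as in the last proof, let $V$ be any set of size $N$,
and let condition $i$ on $y\in V^h$ be $(y_{u_i},y_{v_i})\in R_i$ for an
arbitrary relation $R_i\subseteq V^2$. Now $p_i$ is a function of pairs, and (a)
adds $\gamma N^2$ pairs to some $R_i$. Sampling and coloring as above give
$\sum_{(a,b)\in R_i}d_i(a,b)\le3\gamma N^2$. Delete from $R_i$ the pairs with
$d_i>1/(2m)$ and the pairs with an end in a color class of size less than
$\gamma N/M$. These are at most $(6m+2)\gamma N^2$ pairs. If some $y$ survives,
then at least half of the tuples colored like $y$ satisfy all the original
conditions, so $\Lambda\ge\frac12(\gamma/M)^h$. With
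$\theta=\min\{\gamma/k,\frac12(\gamma/M)^h\}$ and $\gamma=\eps/(6m+2)$, the same
iteration shows that if $\Lambda$ is small enough in terms of $H$ and $\eps$,
then deleting at most $\eps N^2$ pairs from each $R_i$ makes $\Lambda$ zero.

\end{document}
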